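\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Nearly tight bounds on the clique-chromatic number\\ of perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest clique-chromatic number of a perfect graph on $n$ vertices is $\Omega(\log n/\log\log n)$ and $O(\log n)$. Charbit, Penev, Thomass\'e, and Trotignon proved that this quantity is unbounded, using graphs of tower-type size. Our upper bound holds for all graphs with no odd hole, and our lower bound has the right order for graphs built from cobipartite graphs by gluing along cliques. We also construct weakly chordal graphs of arbitrarily large clique-chromatic number.
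\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $\log$ is the logarithm to base two. Call a set of vertices of a graph $G$ {\em free} if it includes no inclusion-wise maximal clique of $G$ with two or more vertices. A {\em clique-coloring} of $G$ is a vertex coloring whose color classes are free, and the {\em clique-chromatic number} $\chi_C(G)$ is the least number of colors in such a coloring. A graph is {\em perfect} if the chromatic number and the clique number agree on each of its induced subgraphs. A {\em hole} is an induced cycle of length at least four; it is {\em odd} if its length is odd. Perfect graphs have no odd holes.

Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} asked whether $\chi_C$ is bounded on perfect graphs. Two or three colors suffice for many subclasses~\cite{BGGPS,DKT,Penev}, and two suffice for almost all perfect graphs~\cite{MY}. Nevertheless, Charbit, Penev, Thomass\'e, and Trotignon~\cite{CPTT} showed that the answer is no. In other words, the maximum $f(n)$ of $\chi_C$ over perfect graphs on $n$ vertices tends to infinity. The number of vertices in their $k$-th graph exceeds a tower of twos of height $k$, so the resulting lower bound on $f(n)$ grows no faster than the iterated logarithm. The best upper bound that we know of in the literature is $O(\sqrt{n/\log n})$, which Joret, Micek, Reed, and Smid~\cite{JMRS} proved for all graphs. We determine $f(n)$ up to a factor of order $\log\log n$.

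\begin{theo}\label{thm-main}
For all sufficiently large $n$,
\[
\frac{\log n}{17\log\log n}\;\leq\; f(n)\;\leq\; 19\log n+1.
\]
\end{theo}

Each inequality comes from a stronger statement. For the lower bound, we construct perfect graphs in which even a single free set must be small.

\begin{theo}\label{thm-lower}
For every sufficiently large integer $k$, there is a perfect graph $G_k$ on at most $k^{16k}$ vertices in which every set of at least $|V(G_k)|/(k-1)$ vertices includes a maximal clique of $G_k$ of size four. In particular, $\chi_C(G_k)\geq k$.
\end{theo}

Thus a set that meets all maximal cliques of a perfect graph (a clique transversal, as studied in~\cite{EGT}) may have to contain almost all the vertices. For the upper bound, we find balanced separators that can be colored with a bounded number of colors.

\begin{theo}\label{thm-upper}
Let $G$ be a graph on $n\geq1$ vertices with no odd hole. Then there is a union $Y$ of at most $19$ free sets such that every component of $G\sm Y$ has at most $n/2$ vertices. Consequently, $\chi_C(G)\leq 19\log n+1$.
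\end{theo}

Theorem~\ref{thm-main} follows: if $k=\lfloor \log n/(16\log\log n)\rfloor$, then $k^{16k}\leq n$, and we may add isolated vertices to $G_k$ until it has $n$ vertices.

We have not been able to close the remaining gap for all perfect graphs, but we close it for the graphs used in the constructions. Like the graphs of~\cite{CPTT}, our $G_k$ is built from {\em cobipartite} graphs (graphs whose vertex set is a union of two cliques) by gluing along cliques. A {\em clique-cutset} is a clique, possibly empty, whose removal leaves a disconnected graph. Penev~\cite{Penev} asked whether $\chi_C$ is bounded on every class that satisfies the hypothesis of the next theorem. By~\cite{CPTT} it need not be, and we find how fast it can grow.

\begin{theo}\label{thm-glue}
Let $c$ be a positive integer, and let $\mathcal G$ be a class of graphs, closed under induced subgraphs, each of whose members has a clique-cutset or has clique-chromatic number at most $c$. Then every $n$-vertex graph $G\in\mathcal G$ satisfies $\chi_C(G)\leq(c+o(1))\log n/\log\log n$.
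\end{theo}

Cobipartite graphs have clique-chromatic number at most two~\cite{Penev}. So among $n$-vertex graphs built from them by gluing along cliques, the maximum of $\chi_C$ is $\Theta(\log n/\log\log n)$.

Finally, we strengthen the theorem of~\cite{CPTT} in another direction. A graph is {\em weakly chordal} if neither it nor its complement has a hole of length at least five. Such graphs are perfect~\cite{Hayward}, and some of them need three colors (see~\cite{MMF}). The graphs of~\cite{CPTT} are not weakly chordal, because their complements have holes of length six.

\begin{theo}\label{thm-weak}
The clique-chromatic number is unbounded on weakly chordal graphs.
\end{theo}

\section{Proof of Theorem~\ref{thm-lower}}

Write $[k]=\{1,\ldots,k\}$. From~\cite{CPTT} we take the plan of attaching new cliques to old ones in successive rounds. There, new cliques are attached in all possible ways to all cliques of a given size. Here, each clique of one round gives rise to only polynomially many cliques of the next, and the attachments are prescribed by the following lemma. We prove it at the end of the section.

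\begin{lem}\label{lem-random}
For every sufficiently large $k$, there are a set $\Sigma$ of size $d$, where $1\leq d\leq k^{15}$, and pairwise edge-disjoint graphs $F_1,\ldots,F_k$ on $\Sigma$, such that their union is triangle-free and no $F_i$ has a stable set of size greater than $d/k^3$.
\end{lem}

Fix such $k$, $\Sigma$, and $F_1,\ldots,F_k$. A {\em word} is an element $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $\Sigma^k$. For $1\leq i<j\leq k$, two words $\lambda,\mu$ form an {\em $(i,j)$-pair} if they differ only in coordinate $j$, and $\lambda_j\mu_j\in E(F_i)$.

\begin{defi}
The graph $G_k$ has vertex set $[k]\times\Sigma^k$, and its edges are as follows.
\begin{itemize}
\item Distinct vertices $(j,\lambda)$ and $(j,\mu)$ are adjacent when $\lambda$ and $\mu$ agree in their first $j-1$ coordinates.
\item For $i<j$, the vertices $(i,\lambda)$ and $(j,\mu)$ are adjacent when $\lambda$ and $\mu$ either agree in their first $j$ coordinates or form an $(i,j)$-pair.
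\end{itemize}
\end{defi}

\begin{prop}\label{prop-perfect}
The graph $G_k$ can be built from cobipartite graphs by gluing along cliques, and so it is perfect.
\end{prop}
\begin{proof}
For $j\in[k]$ and $\alpha\in\Sigma^{j-1}$, put
\[
X_\alpha=\{(j,\lambda):\lambda\text{ begins with }\alpha\},\qquad
C_\alpha=\{(i,\lambda):i<j,\ \lambda\text{ begins with }\alpha\}.
\]
Both sets are cliques, and the sets $X_\alpha$ partition $V(G_k)$. If $i\leq j$ and $(i,\mu)$ has a neighbor in $X_\alpha$, then $(i,\mu)\in C_\alpha\cup X_\alpha$. Hence, if we add the sets $X_\alpha$ in order of increasing $j$, each step glues the cobipartite graph $G_k[C_\alpha\cup X_\alpha]$ along the clique $C_\alpha$. It is classical that cobipartite graphs are perfect and that this operation preserves perfection.
\end{proof}

\begin{prop}\label{prop-four}
If $\lambda,\mu$ form an $(i,j)$-pair, then $Q=\{i,j\}\times\{\lambda,\mu\}$ is a maximal clique of $G_k$.
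\end{prop}
\begin{proof}
The definition shows that $Q$ is a clique. Suppose that $(h,\nu)\notin Q$ is adjacent to all of $Q$. If $h>j$, then $\lambda_j=\nu_j=\mu_j$, which is false. So $h\leq j$. Put $g=h$ if $h<j$, and $g=i$ if $h=j$. Consider the edges from $(h,\nu)$ to $\{j\}\times\{\lambda,\mu\}$ in the first case, and to $\{i\}\times\{\lambda,\mu\}$ in the second. They show that for each $\kappa\in\{\lambda,\mu\}$, either $\nu_j=\kappa_j$, or $\nu,\kappa$ form a $(g,j)$-pair.

By symmetry, assume that $\nu_j\neq\mu_j$, so that $\nu,\mu$ form a $(g,j)$-pair. If also $\nu_j\neq\lambda_j$, then $\lambda_j,\mu_j,\nu_j$ form a triangle in $F_g\cup F_i$, which is impossible. Hence $\nu=\lambda$. Now $\lambda_j\mu_j$ is an edge of both $F_g$ and $F_i$, so $g=i$. This gives $(h,\nu)\in Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower} (using Lemma~\ref{lem-random})]
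The graph $G_k$ is perfect by Proposition~\ref{prop-perfect}, and it has $kd^k\leq k^{16k}$ vertices. Let $X\subseteq V(G_k)$ include no maximal clique of size four. For $i<j$, let $\Lambda_{ij}$ be the set of words $\lambda$ with $(i,\lambda),(j,\lambda)\in X$. By Proposition~\ref{prop-four}, $\Lambda_{ij}$ contains no $(i,j)$-pair. So if all coordinates except the $j$-th are fixed, the values of that coordinate which give a word of $\Lambda_{ij}$ form a stable set of $F_i$. Therefore $|\Lambda_{ij}|\leq d^k/k^3$.

Let $x_\lambda$ be the number of $j$ with $(j,\lambda)\in X$. Since $x\leq1+\binom x2$ for every integer $x\geq0$,
\[
|X|=\sum_\lambda x_\lambda\leq d^k+\sum_{i<j}|\Lambda_{ij}|\leq\Big(1+\frac1{2k}\Big)d^k<\frac{kd^k}{k-1}.
\]
In particular, $k-1$ free sets cannot cover $V(G_k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-random}]
We use the deletion method of Erd\H os~\cite{Erdos}. Take a set of $m=k^{15}$ points. Independently for each pair of points, give it at most one label from $[k]$, each label having probability $k^{-11}$. Let $F_i$ consist of the pairs labeled $i$. The expected number of triangles in the union is at most $m^3k^{-30}/6=m/6$, so with probability at least $2/3$ there are at most $m/2$ of them. For $s=\lceil k^{12}/2\rceil$, the probability that some $F_i$ has a stable set of size $s$ is at most
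\[
km^s\exp\Big(-k^{-11}\binom s2\Big)=k\exp\Big(s\Big(15\ln k-\frac{s-1}{2k^{11}}\Big)\Big),
\]
which tends to zero. Choose an outcome with at most $m/2$ triangles and no such stable set, and delete a point from each triangle. There remain $d\geq m/2$ points, and every stable set of every $F_i$ has size less than $k^{12}/2\leq d/k^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm-upper}}

In this section, $G$ is a graph on $n$ vertices with no odd hole. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We omit the braces around a single vertex. Two sets are {\em anti-complete} if they are disjoint and no edge joins them. We call $X$ {\em connected} if $G[X]$ is connected, and the {\em components} of $X$ are the vertex sets of the components of $G[X]$. A set is {\em big} if it is connected and has more than $n/2$ vertices. Any two big sets intersect.

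We use the same symbol for a path and its vertex set. A path is {\em even} or {\em odd} according to its number of edges, and it goes {\em through} $X$ if all its interior vertices lie in $X$. We use the absence of odd holes mostly in the following form: {\em two induced paths between the same two non-adjacent vertices have the same parity if their interiors are anti-complete.}

Let $\mu(X)$ be the least number of free sets needed to cover $X$. For every vertex $v$, the set $N(v)$ is free, since $v$ extends each clique in it. Hence $\mu(N[v])\leq2$. A second source of free sets is the following observation, whose argument appears in the work of Scott and Seymour~\cite{SS} on odd holes.

\begin{prop}\label{prop-even}
Let $Z$ be a stable set and let $X\subseteq N(Z)$. If no induced path of length three through $X$ has both ends in $Z$, then $X$ is free.
\end{prop}
\begin{proof}
Let $Q\subseteq X$ be a non-empty clique, and let $z\in Z$ have the most neighbors in $Q$. Suppose that $x'\in Q$ is non-adjacent to $z$, and let $z'\in Z$ be a neighbor of $x'$. By the choice of $z$, some $x\in Q$ is adjacent to $z$ and not to $z'$. Then $z,x,x',z'$ is an induced path, a contradiction. So $z$ extends $Q$.
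\end{proof}

We also need the path argument of Gy\'arf\'as~\cite{Gyarfas}, in the form used in~\cite{BLMPTL}.

\begin{prop}\label{prop-path}
There is an induced path $P$, possibly empty, such that $V(G)\sm N[P]$ has no big component.
\end{prop}
\begin{proof}
We may assume that $V(G)$ has a big component $D_0$. Choose $p_1\in D_0$. Given $p_1,\ldots,p_i$, let $D_i$ be the big component of $V(G)\sm N[\{p_1,\ldots,p_i\}]$, and stop if there is none. The construction ensures that $p_i\in N[D_{i-1}]$, so $D_i\subsetneq D_{i-1}$. Choose $p_{i+1}\in D_{i-1}\cap N(D_i)$. This vertex is adjacent to $p_i$ and to no earlier vertex of the path. The sets $D_i$ decrease strictly, so the process stops.
\end{proof}

We do not try to color the separator $N[P]$. Instead, we show that the big component left by an induced path can be trimmed so that its neighborhood has bounded $\mu$. The trimming is done by the next lemma, whose proof is deferred to the end of the section.

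\begin{lem}\label{lem-trim}
Let $W$ and $M$ be connected sets such that $W\cap M=\{r\}$, the sets $W\sm r$ and $M\sm r$ are anti-complete, and $G[W]$ is bipartite. Let $T\subseteq V(G)\sm(W\cup M)$ satisfy the following:
\begin{itemize}
\item every vertex of $T$ has a neighbor in $W$ and a neighbor in $M$;
\item $T$ is anti-complete to $W\cap N[r]$;
\item the shortest paths through $W$ from $r$ to the vertices of $T$ all have the same parity.
\end{itemize}
For $v\in T$, let $R(v)$ be the component of $M\sm N(v)$ that contains $r$. Then there is $Z\subseteq T$ such that both of the following sets are free:
\begin{itemize}
\item[(a)] $(M\cap N(Z))\sm N(r)$;
\item[(b)] the set of vertices of $T$ that have a neighbor in $R(z)$ for every $z\in Z$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-upper} (using Lemma~\ref{lem-trim})]
The bound on $\chi_C$ follows from the first assertion by induction on $n$, the case $n=1$ being trivial. Indeed, use $19$ colors on $Y$, and clique-color the components of $G\sm Y$ from one common set of at most $19\log(n/2)+1$ further colors. This is a clique-coloring, because a maximal clique of $G$ that avoids $Y$ is a maximal clique of one of these components.

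Suppose that the first assertion fails. Then $V(G)\sm Y$ has a big component whenever $\mu(Y)\leq19$. We prove the following statement, which contradicts Proposition~\ref{prop-path}.
\begin{quote}
For every induced path $P=p_1,\ldots,p_t$, there is a big set $B$, disjoint from $N[P]$, with $\mu(N(B))\leq12$.
\end{quote}
We use induction on $t$. For $t=0$, take the big component of $V(G)$. Let $t\geq1$, and let $B'$ be the set obtained for $p_1,\ldots,p_{t-1}$. If $\mu(Y)\leq5$, then $\mu(N(B')\cup N[p_t]\cup Y)\leq19$, so some big set avoids this union. That set meets $B'$ and avoids $N(B')$, so it is included in $B'$. It therefore avoids $N[P]\cup Y$. Consequently, $V(G)\sm N[P]$ has a big component $D$, and
\begin{equation}\label{eq-robust}
D\sm Y\text{ has a big component whenever }\mu(Y)\leq5.
\end{equation}

Let $S=N(D)$, and note that $S\subseteq N(P)$. If $S=\emptyset$, take $B=D$. Otherwise, for $v\in S$, let $D_v$ be the big component of $D\sm N(v)$, which exists by~\eqref{eq-robust}. Choose $r\in S$ with $|D_r|$ minimum. Since $D_r\neq D$, there is a vertex $e\in D\cap N(D_r)$, and $e$ is adjacent to $r$. If $v\in S$ and $r$ has no neighbor in $D_v$, then $D_v\subseteq D_r$. In that case $D_v=D_r$, and so $v$ is adjacent to $e$. Thus
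\begin{equation}\label{eq-root}
r\text{ has a neighbor in }D_v\text{ for every }v\in S\sm N(e).
\end{equation}

For $i\in\{0,1\}$, let $A_i$ be the stable set of neighbors $p_j$ of $r$ with $j\equiv i\pmod2$. Since $G$ has no hole of length five, Proposition~\ref{prop-even} shows that $N(A_i)\sm N[r]$ is free. As $r\in N(e)$, the set
\[
E=N(e)\cup N(r)\cup N(A_0)\cup N(A_1)
\]
contains $r$ and satisfies $\mu(E)\leq4$.

Let $W_i$ be the component of $(P\cup\{r\})\sm A_{1-i}$ that contains $r$. The graph $G[W_i]$ is bipartite. Every vertex of $P$ lies in $W_0\cup W_1$, as we see by following $P$ from it to a nearest neighbor of $r$. For each $v\in S\sm E$, choose $i$ such that $v$ has a neighbor in $W_i$, and record the parity of a shortest path from $r$ to $v$ through $W_i$. This divides $S\sm E$ into four classes. Apply Lemma~\ref{lem-trim} to each class, with the corresponding $W_i$ and with $M=D\cup\{r\}$. Let $Z$ be the union of the four resulting sets, and put $Y=D\cap(N(r)\cup N(Z))$.

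The set $Y$ is covered by $N(r)$ and the four sets of type~(a). So by~\eqref{eq-robust}, $D\sm Y$ has a big component $B$. For each $z\in Z$, we have $B\subseteq D_z$, and $D_z\subseteq R(z)$ by~\eqref{eq-root}. Hence each vertex of $S\sm E$ with a neighbor in $B$ lies in one of the four sets of type~(b). Since $N(B)\subseteq S\cup Y$, the set $N(B)$ is covered by $E$, four sets of type~(a), and four sets of type~(b). Thus $\mu(N(B))\leq12$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-trim}]
For $v\in T$, let $L(v)$ be the component of $W\sm N(v)$ that contains $r$. Put $\partial L(v)=W\cap N(L(v))$ and $\partial R(v)=M\cap N(R(v))$. Both are non-empty sets of neighbors of $v$. For $u,v\in T$, we have $L(v)\subseteq L(u)$ if and only if $u$ has no neighbor in $L(v)$, and the same holds for $R$.

For $v\in T$, any induced path from $r$ to $v$ through $W$ forms a hole with any such path through $M$. Together with the hypothesis, this shows that all induced paths from $r$ to a vertex of $T$, through $W$ or through $M$, have the same parity $\varepsilon$.

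An {\em $L(v)$-link} is an induced path through $W$ from a vertex $u\in T$ to a vertex $p\in\partial L(v)$, whose vertices other than $p$ are anti-complete to $L(v)$. An {\em $R(v)$-link} is defined in the same way, with $M$ and $R$ in place of $W$ and $L$. An induced path from $r$ to $p$ through $L(v)$ remains induced when we extend it by the edge $pv$, and also when we extend it by an $L(v)$-link that ends at $p$. Both extensions have parity $\varepsilon$. The same applies to $R(v)$, so {\em every link is odd}.

\begin{claim}\label{cl-incomp}
If $u,v\in T$ and neither of $L(u),L(v)$ includes the other, then $u$ and $v$ are non-adjacent and are joined by an even induced path through $W$.
\end{claim}

Take induced paths from $r$ to $u$ through $L(v)$ and from $r$ to $v$ through $L(u)$. Their penultimate vertices $a,b$ are distinct. They lie on the same side of the bipartition of $G[W]$, because both paths have parity $\varepsilon$. The union of the two paths, less $u$ and $v$, is a connected subset of $W$ in which $a$ is the only neighbor of $u$ and $b$ is the only neighbor of $v$. An induced path from $a$ to $b$ in this set is even. If $u,v$ were adjacent, they would complete it to an odd hole. This proves Claim~\ref{cl-incomp}.

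\begin{claim}\label{cl-nested}
If $u,v\in T$ are adjacent and $L(v)\subsetneq L(u)$, then $R(v)\subseteq R(u)$.
\end{claim}

Otherwise, there are induced paths from $r$ to $v$ through $L(u)$ and from $r$ to $u$ through $R(v)$. Both have parity $\varepsilon$, so with the edge $uv$ they form an odd hole. This proves Claim~\ref{cl-nested}.

\medskip
For $u,v\in T$, write $v\prec u$ if $u$ and $v$ are adjacent, $L(v)\subsetneq L(u)$, and $R(v)\subsetneq R(u)$.

\begin{claim}\label{cl-pair}
Every maximal clique $Q$ of $G$ with $Q\subseteq T$ contains vertices $u,v$ with $v\prec u$.
\end{claim}

If $L$ were constant on $Q$, a vertex of the common set $\partial L(v)$ would extend $Q$. So $L$ is not constant on $Q$, and similarly neither is $R$. It follows that two vertices of $Q$ differ in both $L$ and $R$. (Take two that differ in $L$. If they agree in $R$, take a third with another value of $R$; it differs in $L$ from one of them.) Claims~\ref{cl-incomp} and~\ref{cl-nested}, applied to these two vertices, prove Claim~\ref{cl-pair}.

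\begin{claim}\label{cl-key}
Suppose that $v\prec u$. Let $y\in T\sm N[v]$ have a neighbor in $R(v)$ and none in $L(v)$. Then every induced path between $v$ and $y$ through $M$ is even.
\end{claim}

Write $L,R,\partial L,\partial R$ for the sets associated with $v$. The vertex $u$ is anti-complete to $L\cup R$. Since $W\cap N[r]\subseteq L$, the set $W\sm L$ is anti-complete to $M$. Suppose that some induced path between $v$ and $y$ through $M$ is odd.

A shortest path from $y$ to $\partial L$ through $W$ is an $L$-link. Let $s$ be the first neighbor of $v$ on it, and let $\gamma$ be its subpath from $y$ to $s$. Adding $v$ to $\gamma$ gives an induced path through $W\sm L$, which must be odd. It follows that
\begin{equation}\label{eq-odd}
\text{all induced paths between $v$ and $y$ through $M$ are odd.}
\end{equation}
Also, $\gamma$ is even, so $s$ is not the last vertex of the link. Hence $\gamma$ is anti-complete to $L$. Since the link is a shortest path, $\gamma\sm s$ is anti-complete to $\partial L$.

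For $p\in\partial L$, let $\alpha_p$ be an induced path from $p$ to $r$ through $L$, followed by an induced path from $r$ to $y$ through $R$. This path is induced, and it is odd because its two parts have parities $\varepsilon-1$ and $\varepsilon$. If $p$ were non-adjacent to $s$, then $\alpha_p$, $\gamma$, and $v$ would form an odd hole. So $s$ is adjacent to every vertex of $\partial L$. For $d\in\partial R$, let $\beta_d$ be an induced path from $d$ to $y$ through $R$. Adding $v$ to it and using~\eqref{eq-odd}, we see that $\beta_d$ is even.

Since $v\prec u$, we can fix $p\in\partial L\cap L(u)$ and $d\in\partial R\cap R(u)$. Both are non-adjacent to $u$. Let $W^*$ consist of $u$ and the vertices of $W$ that are anti-complete to $L\cup\{p\}$. Adding $v$ to $\alpha_p$ and to $\beta_d$ gives two induced paths between $v$ and $y$ of different parities, and the interiors of both are anti-complete to $W^*$. An induced path between $v$ and $y$ through $W^*$ would form an odd hole with one of them. Therefore
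\begin{equation}\label{eq-none}
\text{there is no path between $v$ and $y$ through $W^*$.}
\end{equation}

The interior of $\gamma$ lies in $W^*$, so by~\eqref{eq-none}, $u$ has no neighbor in $\gamma\sm s$. In particular, $u$ and $y$ are non-adjacent. Nor is $u$ adjacent to $s$, since $u,s,p$ would then be an even link. So $u$ is anti-complete to $\gamma$.

Next, let $\rho$ be a shortest path from $u$ to $\partial L$ through $W$, and let $p'$ be its last vertex. It is an $L$-link, and so it is odd. All its vertices before the last two lie in $W^*$, so by~\eqref{eq-none}, none of them is adjacent to $y$. We know that $y$ is non-adjacent to $u$ and to $p'$. If $y$ were adjacent to the penultimate vertex $q$ of $\rho$, then $y,q,p'$ would be an even link. So $y$ is anti-complete to $\rho$.

The path $\rho$, the edge $p's$, and the path $\gamma$ form a walk of even length from $u$ to $y$. Its interior lies in $W\sm L$ and contains exactly one neighbor of $u$ and exactly one neighbor of $y$. Since $G[W]$ is bipartite, an induced path from $u$ to $y$ through that interior is also even. Consequently,
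\begin{equation}\label{eq-even}
\text{all induced paths between $u$ and $y$ through $M$ are even.}
\end{equation}

Finally, let $\sigma$ be a shortest path from $u$ to $\partial R$ through $M$, and let $d'$ be its last vertex. It is an $R$-link, and so it is odd. The vertex $y$ has a neighbor in $\sigma\sm d'$, since otherwise $\sigma$ and $\beta_{d'}$ would form an odd induced path, contrary to~\eqref{eq-even}. So there is an induced path $\delta$ from $y$ to $v$ through $\sigma\sm d'$. Its interior is anti-complete to $L\cup R\cup\{p\}$. Comparing $\delta$ with the even path obtained by adding $v$ to $\alpha_p$, we find that $\delta$ is even. By~\eqref{eq-odd}, $\delta$ does not go through $M$, so it contains $u$, necessarily as the neighbor of $v$. But then $\delta\sm v$ is an odd induced path between $y$ and $u$ through $M$, contrary to~\eqref{eq-even}. This proves Claim~\ref{cl-key}.

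\medskip
We now construct $Z$ by choosing pairs $v_1\prec u_1$, $v_2\prec u_2,\ldots$ one at a time. At step $j$, consider the pairs $v\prec u$ such that $u$ has a neighbor in each of $R(v_1),\ldots,R(v_{j-1})$. Stop if there is none; otherwise, let $v_j\prec u_j$ be one with $|R(v_j)|$ minimum. Since $u_j$ has no neighbor in $R(v_j)$, no pair is chosen twice, and the process ends. Let $Z$ be the set of all the vertices $v_j$. By Claim~\ref{cl-pair} and the stopping rule, the set in~(b) is free.

Let $i<j$. The vertex $u_j$ has a neighbor in $R(v_i)$ and none in $R(v_j)$, so $R(v_i)\not\subseteq R(v_j)$. The pair $v_j\prec u_j$ was available at step $i$, so $|R(v_i)|\leq|R(v_j)|$, and hence also $R(v_j)\not\subseteq R(v_i)$. Thus $v_j$ has a neighbor in $R(v_i)$, and $v_i$ has a neighbor in $R(v_j)$.

Suppose that $v_i$ and $v_j$ are adjacent. Claims~\ref{cl-incomp} and~\ref{cl-nested} give $L(v_i)=L(v_j)\subsetneq L(u_j)$. Since $R(v_i)\not\subseteq R(u_j)$, Claim~\ref{cl-nested} shows that $u_j\notin N[v_i]$. Follow an induced path from $u_j$ to $r$ through $R(v_i)$, and stop at the first vertex $d$ that has a neighbor in $R(v_j)$. This gives an $R(v_j)$-link, which is odd and anti-complete to $v_i$. An induced path from $d$ to $v_i$ through $R(v_j)$ is even, because it forms a hole with $v_j$. The two paths together form an odd induced path between $u_j$ and $v_i$ through $M$. This contradicts Claim~\ref{cl-key} for $(v,u,y)=(v_i,u_i,u_j)$. So $Z$ is stable.

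It follows that no two vertices $v_i,v_j$ of $Z$ are joined by an odd induced path through $M\sm N[r]$. If one of $L(v_i),L(v_j)$ includes the other, this is a consequence of Claim~\ref{cl-key}. If not, it is a consequence of Claim~\ref{cl-incomp}, because $M\sm N[r]$ is anti-complete to $W$. By Proposition~\ref{prop-even}, the set in~(a) is free.
\end{proof}

\section{Proof of Theorem~\ref{thm-glue}}

The theorem follows from the next proposition with $q=\lceil\log n/(\log\log n)^2\rceil$. The proof uses the division of a rooted tree into heavy and light edges, as in~\cite{ST}.

\begin{prop}
Let $c$ and $\mathcal G$ be as in Theorem~\ref{thm-glue}, and let $q\geq2$ be an integer. Then every $n$-vertex graph $G\in\mathcal G$ satisfies $\chi_C(G)\leq q+c(\log_q n+2)$.
\end{prop}
\begin{proof}
Splitting $G$ repeatedly along clique-cutsets gives a tree-decomposition in which adjacent bags meet in a clique and no bag induces a graph with a clique-cutset (see~\cite{Tarjan}). Indeed, at each split the cutset lies in one bag of the decomposition of each side, and we join these two bags. Every bag $B_t$ then satisfies $\chi_C(G[B_t])\leq c$.

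Root the tree. Let $K_t$ be the intersection of $B_t$ with the bag of the parent of $t$, with $K_t=\emptyset$ at the root, and put $X_t=B_t\sm K_t$. The sets $X_t$ partition $V(G)$, and after contracting edges of the tree we may assume that they are non-empty. Let $n_t$ be the sum of $|X_s|$ over $t$ and its descendants $s$. A child $s$ of $t$ is {\em heavy} if $n_s>n_t/q$, and {\em light} otherwise. Each node has at most $q-1$ heavy children. The number $\ell(t)$ of light nodes on the path from the root to $t$ is at most $\log_q n$. Call a heavy child $s$ of $t$ {\em special} if $K_s\cap K_t\neq\emptyset$, and in that case choose $w_s\in K_s\cap K_t$.

We use $q$ {\em shared} colors, together with $\lfloor\log_q n\rfloor+2$ disjoint {\em palettes} of $c$ further colors each. We color the sets $X_t$ from the root downwards, so that at most $\ell(t)+1$ palettes appear on $K_t$. Suppose that $K_t$ is colored. Greedily assign distinct shared colors to the special children $s$ of $t$, so that the color of $s$ differs from that of $w_s$. A vertex of $X_t$ that lies in $K_s$ for some special child $s$ receives the color of one such child. Color the rest of $X_t$ according to a clique-coloring of $G[B_t]$, using a palette that does not appear on $K_t$.

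Let $s$ be a child of $t$. If $s$ is light, at most one more palette appears on $K_s$ than on $K_t$. If $s$ is special, every palette on $K_s$ appears on $K_t$. If $s$ is heavy but not special, then $K_s\subseteq X_t$, and at most one palette appears on it. So the required bound holds for $s$.

Suppose that a maximal clique $Q$ of $G$, with $|Q|\geq2$, is monochromatic. Let $t$ be the node nearest the root with $Q\subseteq B_t$. Then $Q$ meets $X_t$. If the color of $Q$ belongs to a palette, then $Q\subseteq X_t$, and $Q$ is monochromatic in the chosen clique-coloring of $G[B_t]$, which is impossible. So $Q$ has the color of a special child $s$ of $t$, and $Q\subseteq K_t\cup K_s$. The vertex $w_s$ has a different color and belongs to both of these cliques. It therefore extends $Q$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm-weak}}

Fix an integer $k\geq2$ and a set $T_0$ of size $2k^k$. A {\em chain} is a sequence $T_0\supset T_1\supset\cdots\supset T_j$, where $0\leq j\leq k$ and $|T_i|=2k^{k-i}$ for each $i$.

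\begin{defi}
A vertex of the graph $H_k$ is a pair consisting of a chain and a {\em label}, which is an element of the last set of the chain. Two vertices are adjacent when one of their chains is an initial segment of the other (equality is allowed), and their labels are distinct elements of the last set of the longer chain.
\end{defi}

Theorem~\ref{thm-weak} follows from the next two propositions.

\begin{prop}
The graph $H_k$ is weakly chordal.
\end{prop}
\begin{proof}
Suppose that an induced subgraph $H$ of $H_k$ is a cycle of length at least five or the complement of one. Let $x$ be a vertex of $H$ with a longest chain, and let $a,b$ be two non-adjacent neighbors of $x$ in $H$. The chains of $a$ and $b$ are initial segments of the chain of $x$, and their labels lie in its last set. As $a$ and $b$ are non-adjacent, their labels are equal. We may assume that the chain of $a$ is an initial segment of that of $b$. The definition then shows that every neighbor of $b$ is a neighbor of $a$. No two distinct vertices of $H$ have this property, a contradiction.
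\end{proof}

\begin{prop}
We have $\chi_C(H_k)>k$.
\end{prop}
\begin{proof}
Suppose that $H_k$ is clique-colored with $k$ colors. For $j=0,\ldots,k$, we construct a chain $T_0\supset\cdots\supset T_j$ and distinct colors $c_0,\ldots,c_{j-1}$ with the following property. If $v^i$ denotes the vertex with chain $T_0\supset\cdots\supset T_i$ and label $v$, then $v^i$ has color $c_i$ for all $i<j$ and $v\in T_j$. For $j=0$, there is nothing to do.

Suppose that step $j$ is complete. For $v\in T_j$ and $i<j$, the set $\{v^j\}\cup\{u^i:u\in T_j\sm\{v\}\}$ is a clique with $|T_j|\geq2$ vertices, and it uses every label in $T_j$. It is maximal, because every neighbor of $v^j$ has its label in $T_j$ and vertices with equal labels are non-adjacent. So no vertex $v^j$ has any of the colors $c_0,\ldots,c_{j-1}$. If $j<k$, choose $T_{j+1}\subset T_j$ of size $|T_j|/k$ such that the vertices $v^j$ with $v\in T_{j+1}$ have a common color $c_j$. This completes step $j+1$. If $j=k$, no color is left for the vertices $v^k$, a contradiction.
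\end{proof}

\begin{thebibliography}{99}

\bibitem{BGGPS} G. Bacs\'o, S. Gravier, A. Gy\'arf\'as, M. Preissmann, and A. Seb\H o, Coloring the maximal cliques of graphs, {\em SIAM J. Discrete Math.} 17 (2004), 361--376.

\bibitem{BLMPTL} G. Bacs\'o, D. Lokshtanov, D. Marx, M. Pilipczuk, Zs. Tuza, and E. J. van Leeuwen, Subexponential-time algorithms for maximum independent set in $P_t$-free and broom-free graphs, {\em Algorithmica} 81 (2019), 421--438.

\bibitem{CPTT} P. Charbit, I. Penev, S. Thomass\'e, and N. Trotignon, Perfect graphs of arbitrarily large clique-chromatic number, {\em J. Combin. Theory Ser. B} 116 (2016), 456--464.

\bibitem{DKT} D. Duffus, H. A. Kierstead, and W. T. Trotter, Fibres and ordered set coloring, {\em J. Combin. Theory Ser. A} 58 (1991), 158--164.

\bibitem{DSSW} D. Duffus, B. Sands, N. Sauer, and R. E. Woodrow, Two-colouring all two-element maximal antichains, {\em J. Combin. Theory Ser. A} 57 (1991), 109--116.

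\bibitem{Erdos} P. Erd\H os, Graph theory and probability, {\em Canad. J. Math.} 11 (1959), 34--38.

\bibitem{EGT} P. Erd\H os, T. Gallai, and Zs. Tuza, Covering the cliques of a graph with vertices, {\em Discrete Math.} 108 (1992), 279--289.

\bibitem{Gyarfas} A. Gy\'arf\'as, Problems from the world surrounding perfect graphs, {\em Zastos. Mat.} 19 (1987), 413--441.

\bibitem{Hayward} R. B. Hayward, Weakly triangulated graphs, {\em J. Combin. Theory Ser. B} 39 (1985), 200--208.

\bibitem{JMRS} G. Joret, P. Micek, B. Reed, and M. Smid, Tight bounds on the clique chromatic number, {\em Electron. J. Combin.} 28(3) (2021), P3.51.

\bibitem{MMF} H. B. Mac\^edo Filho, R. C. S. Machado, and C. M. H. de Figueiredo, Hierarchical complexity of 2-clique-colouring weakly chordal graphs and perfect graphs having cliques of size at least 3, arXiv:1312.2086.

\bibitem{MY} C. McDiarmid and N. Yolov, Random perfect graphs, arXiv:1604.00890.

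\bibitem{Penev} I. Penev, Perfect graphs with no balanced skew-partition are 2-clique-colorable, {\em J. Graph Theory} 81 (2016), 213--235.

\bibitem{SS} A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. I. Odd holes, {\em J. Combin. Theory Ser. B} 121 (2016), 68--84.

\bibitem{ST} D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, {\em J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{Tarjan} R. E. Tarjan, Decomposition by clique separators, {\em Discrete Math.} 55 (1985), 221--232.

\end{thebibliography}

\end{document}
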